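\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\def\PP{\mathbb P}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}
\def\cP{\mathcal P}\def\cM{\mathcal M}\def\cJ{\mathcal J}\def\cU{\mathcal U}
\def\cW{\mathcal W}\def\fd{\mathfrak d}
\def\bl{\mathbf l}\def\bp{\mathbf p}\def\ba{\mathbf a}\def\bv{\mathbf v}
\def\al{\alpha}\def\vp{\varphi}

\begin{document}

\title{Conservation laws for the dynamical systems associated with
configurations of points in products of projective spaces}
\author{Claude}
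\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takenawa proved that the Weyl group of type $E_7^{(1)}$ attached to 8 points in
$\PP^3$ preserves every member of a pencil of quadrics. We extend this law to
Mukai's action of the Weyl group of $T_{a,b,c}$ on $(\PP^{c-1})^{a-1}$ with
$b+c$ points on an elliptic curve. In the affine cases this covers very general
configurations. The conserved object is a vector bundle of rank $a$ on the
curve, and it gives $\gcd(a,c)-1$ independent first integrals. If the group is
infinite there are no others, provided in the affine case that the period of
the null root has infinite order. When this period is trivial, we linearize all
the affine systems on Jacobians of pluri-anticanonical curves of del Pezzo
surfaces. For the systems of dimension 5, 9 and 10 these curves have genus 2, 3
and 4.
\end{abstract}

\section{Introduction}

In Sakai's theory \cite{sakai}, the elliptic Painlev\'e equation is a
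translation in the Weyl group which acts by Cremona transformations on $\PP^2$
blown up at 9 points. Such actions exist in every dimension. Coble and
Dolgachev--Ortland \cite{coble,do} constructed them for projective spaces, and
Mukai \cite{mukai} realized the Weyl group of an arbitrary diagram $T_{a,b,c}$
on the blow-ups of $(\PP^{c-1})^{a-1}$ at $b+c$ points.

Takenawa \cite{tak1} studied the case of 8 points in $\PP^3$. He found that
each quadric through the points is preserved, so that the dynamics takes place
on surfaces. His proof goes through a comparison with Sakai's action on
$\PP^1\times\PP^1$. Pencils of quadrics have since been used by Alonso, Suris
and Wei \cite{asw,as1} to describe discrete Painlev\'e equations. The
autonomous version of the system in $\PP^3$ is treated in \cite{as2}, and the
pseudo-automorphisms of the very general blow-up in \cite{gachet}.

Less is known in higher dimension. For points on an elliptic curve in a
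projective space, the action on the parameters is described in
\cite{kmnoy,et}. In \cite{tak2} Takenawa showed that translations have
quadratic degree growth on projective spaces of any dimension, and stated
conjectures on their conserved quantities. Curves of arithmetic genus one in
products of projective spaces are used in \cite{pz,bdk} to construct maps of
positive entropy. The birational geometry of $\PP^N$ blown up at $N+4$ points,
which includes 9 points in $\PP^5$, is studied in \cite{ackm} by means of rank
2 bundles on a surface.

In this paper we find the conservation law for all of Mukai's actions, prove
that it is complete, and solve the autonomous systems of affine type. To our
knowledge the number of first integrals had not been determined for $a,c\ge3$,
and the linearization was known only in cases where the invariant tori are
elliptic curves.

Three ideas are borrowed. The map which sends an extension of bundles on an
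elliptic curve to its middle term is the Casimir map of Feigin--Odesskii and
Polishchuk \cite{fo,pol}. The link between blow-ups of projective space and
modifications of bundles on a curve is familiar for parabolic bundles on
$\PP^1$ \cite{bauer}. Twisting one-dimensional sheaves on a surface is the
model for higher Painlev\'e dynamics of Okounkov and Rains \cite{or,rains}.
Our contribution is to identify Mukai's action in these terms and to prove
completeness.

In section 2, we recall Mukai's action.

In section 3, the configurations are normalized by an elliptic curve $C$, so
that a point $\xi$ of $(\PP^{c-1})^{a-1}$ becomes an extension $F_\xi$ of rank
$a$ on $C$. It is shown that the Weyl group does not change $F_\xi$.

In section 4, we derive $\gcd(a,c)-1$ independent first integrals, write them
as ratios of determinants and describe their level sets. Takenawa's law is the
case $(a,b,c)=(2,4,4)$.

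In section 5, it is shown that there is no further integral if the group is of
indefinite type. In the affine case the same holds for every single nontrivial
translation, provided the period $q$ of the null root has infinite order.

In section 6, we treat the affine case with $q$ trivial. We construct a matrix
on a del Pezzo surface whose determinant is conserved, and show that the
translations of the Weyl group become translations on the Jacobian of the
spectral curve.

Section 7 summarizes the results and states what remains open.

\section{Symmetry}

We work over $\CC$. Fix integers $a,b,c\ge2$ with $(a,c)\ne(2,2)$, and set
$$r=b+c,\qquad n=ac-a-c,\qquad g=\gcd(a,c),\qquad m=n/g .$$
The variety $Y=(\PP^{c-1})^{a-1}$ has dimension $n+1$. Let $X$ be its blow-up
at $P_1,\dots,P_r$. The hyperplane classes $H_1,\dots,H_{a-1}$ and the
exceptional classes $E_1,\dots,E_r$ form a basis of $\Pic(X)$, and
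$$\delta:=-\frac1gK_X=\frac cg\sum_iH_i-m\sum_jE_j$$
is a primitive class. Mukai's inner product is given by
$$(H_i,H_i)=c-2,\qquad (H_i,H_k)=c-1\quad(i\ne k),\qquad (E_j,E_j)=-1,$$
all other products being zero. It is nondegenerate. The classes
$$\al_0=H_1-E_1-\dots-E_c,\qquad E_j-E_{j+1},\qquad H_{i+1}-H_i$$
form a root basis with diagram $T_{a,b,c}$. Let $Q$ be the root lattice and $W$
the Weyl group. We have $Q^\perp=\ZZ\delta$.

Suppose that any $c$ of the points are linearly independent in each factor. By
\cite{mukai}, the simple reflections are then induced by pseudo-isomorphisms,
that is, by birational maps which are isomorphisms in codimension one. The
reflections in $E_j-E_{j+1}$ and $H_{i+1}-H_i$ permute the points and the
factors. For the reflection $s_0$ in $\al_0$, take coordinates
$(x_{i1}:\dots:x_{ic})$ on the $i$-th factor in which $P_1,\dots,P_c$ are the
coordinate points. Then $s_0$ is induced by
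\begin{equation}\label{cre}
x'_{1j}=1/x_{1j},\qquad x'_{ij}=x_{ij}/x_{1j}\quad(i\ge2),
\end{equation}
and the new configuration consists of the coordinate points and the images of
$P_{c+1},\dots,P_r$.

The group $W$ is finite, affine or indefinite according as $bn<ac$, $bn=ac$ or
$bn>ac$. In the affine case $\delta$ is the null root, and the translations
are (\cite{kac}, \S6.5)
\begin{equation}\label{trans}
T_\al(D)=D+(D,\delta)\al-\Big((D,\al)+\tfrac12(\al,\al)(D,\delta)\Big)\delta,
\qquad \al\in Q/\ZZ\delta .
\end{equation}
The affine cases with $a\le c$ are listed below. Exchanging $a$ and $c$ gives
four more, with the same $n$ and $g$. The last two columns, $d=g/m$ and
$\gamma=(n-g+2)/2$, are used in section 6.
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
(a,b,c)&Y&r&W&\dim Y&g&m&d&\gamma\\ \hline
(2,6,3)&\PP^2&9&E_8^{(1)}&2&1&1&1&1\\
(2,4,4)&\PP^3&8&E_7^{(1)}&3&2&1&2&1\\
(3,3,3)&(\PP^2)^2&6&E_6^{(1)}&4&3&1&3&1\\
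(2,3,6)&\PP^5&9&E_8^{(1)}&5&2&2&1&2\\
(4,2,4)&(\PP^3)^3&6&E_7^{(1)}&9&4&2&2&3\\
(3,2,6)&(\PP^5)^2&8&E_8^{(1)}&10&3&3&1&4
\end{array}
$$

\section{Normalization and the action of the Weyl group}

Let $C$ be a smooth curve of genus one with a fixed nonzero holomorphic 1-form.
A {\it parameter} is a collection
$$\theta=(L;\,A_1,\dots,A_{a-1};\,p_1,\dots,p_r)$$
of a line bundle $L$ of degree $0$, line bundles $A_i$ of degree $-c$ and
points $p_j\in C$. Put $M_i=L\otimes A_i^{-1}$. By Serre duality
$\Ext^1(L,A_i)=H^0(M_i)^*$, and we realize $Y$ as
$$Y_\theta=\prod_{i=1}^{a-1}\PP\,\Ext^1(L,A_i),$$
where $\PP$ denotes the space of lines. A point $\xi=(\xi_1,\dots,\xi_{a-1})$
defines an extension
\begin{equation}\label{ext}
0\to A_1\oplus\dots\oplus A_{a-1}\to F_\xi\to L\to0 .
\end{equation}
Rescaling $\xi_i$ does not change the bundle $F_\xi$. Evaluation of sections
defines a map $e:C\to Y_\theta$. Let $X_\theta$ be the blow-up at the points
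$P_j=e(p_j)$.

To let $W$ act on parameters, consider the lattice $\Lambda$ with basis
$\bl,\bp_j,\ba_i$. We regard $\theta$ as the homomorphism
$\Lambda\to K_0(C)=\ZZ\oplus\Pic(C)$ which sends these vectors to
$[L],[\cO_{p_j}],[A_i]$. Thus elements of $\Lambda$ have a rank and a degree.
The substitution $H_i\mapsto\bl-\ba_i$, $E_j\mapsto\bp_j$ identifies $Q$ with
the set of elements of rank and degree zero. Define a bilinear form $\chi$ on
$\Lambda$ by $\chi(x,x)=1$ for each basis vector $x$ and
\begin{equation}\label{euler}
\chi(\bl,\bp_j)=1,\qquad\chi(\bp_j,\ba_i)=-1,\qquad\chi(\bl,\ba_i)=-c,
\end{equation}
all other values on the basis being zero. Its skew part
$\chi(x,y)-\chi(y,x)$ equals $\mathrm{rk}\,x\deg y-\mathrm{rk}\,y\deg x$ and
has kernel $Q$. On $Q$ we have $\chi=-(\ ,\ )$. Hence the reflections
$x\mapsto x-\chi(\al,x)\al$ define an action of $W$ on $\Lambda$. It preserves
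$\chi$, the rank, the degree and the vector $\bv=\bl+\sum\ba_i$.

For $w\in W$, the composite $\theta w$ is therefore again a parameter. For
example, put $\fd=p_1+\dots+p_c$. Then $\theta'=\theta s_0$ is given by
\begin{equation}\label{s0}
L'=A_1(\fd),\qquad A_1'=L(-\fd),\qquad L'(-p_k')\cong L(-p_k)\quad(k>c),
\end{equation}
the other entries being unchanged.

The restriction $\theta:Q\to\Pic^0(C)$ is the period map. We call $\theta$
{\it unnodal} if no real root has trivial period, and we assume this from now
on. The condition is invariant under $W$. It implies that the $p_j$ are
distinct, that the $A_i$ are pairwise non-isomorphic (so $e$ is an embedding),
and that any $c$ of the $P_j$ are independent in each factor.

\begin{thm}\label{bundle}
The Cremona transformation attached to $w\in W$ is a pseudo-isomorphism
$\vp_w:X_\theta\dashrightarrow X_{\theta w}$, and
$F_{\vp_w(\xi)}\cong F_\xi$ for general $\xi\in Y_\theta$.
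\end{thm}

We need two lemmas.

\begin{lemma}\label{oncurve}
For $u\in C$, we have $\xi=e(u)$ if and only if $\Hom(L(-u),F_\xi)\ne0$.
\end{lemma}

\begin{proof}
Since $\Hom(L(-u),A_i)=0$, a nonzero map to $F_\xi$ is, up to a scalar, a lift
of the inclusion $L(-u)\subset L$. A lift exists if and only if each $\xi_i$
vanishes on $H^0(M_i(-u))$.
\end{proof}

Let $\fd=u_1+\dots+u_c$ be any reduced divisor. Put $A_0=L(-\fd)$ and
$V=A_0\oplus\dots\oplus A_{a-1}$, and fix a basis of each fibre
$A_i(\fd)|_{u_j}$. Let $x=(x_{ij})$, $0\le i\le a-1$, $1\le j\le c$, be a
matrix with nonzero columns. We denote by $F(x)\subset V(\fd)$ the sheaf of
sections whose value at $u_j$ is proportional to the $j$-th column, for every
$j$. It contains $V$.

The chosen bases define maps $L=A_0(\fd)\to A_i(\fd)|_{u_j}$. Let
$e_{ij}\in\Ext^1(L,A_i)$ be their images under the connecting homomorphism of
\begin{equation}\label{pp}
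0\to A_i\to A_i(\fd)\to A_i(\fd)|_\fd\to0 .
\end{equation}
Then $e_{ij}$ represents the $i$-th component of $e(u_j)$. If
$A_i\not\cong A_0$, the bundle $A_i(\fd)\otimes L^{-1}$ has no cohomology, so
$e_{i1},\dots,e_{ic}$ is a basis. If $A_i=A_0$ and the same bases are used for
both, then $\sum_je_{ij}=0$, because the identity $L\to A_i(\fd)$ is a global
section.

\begin{lemma}\label{hecke}
If all $x_{0j}$ are nonzero, the projection $F(x)\to A_0(\fd)=L$ makes $F(x)$
an extension {\rm(\ref{ext})} with
$$\xi_i=\sum_{j=1}^c\frac{x_{ij}}{x_{0j}}\,e_{ij}.$$
\end{lemma}

\begin{proof}
By its definition, $F(x)$ is the pull-back of the sum of the sequences
(\ref{pp}) for $i\ge1$ along the map $L\to\bigoplus_{i\ge1}A_i(\fd)|_\fd$ with
components $x_{ij}/x_{0j}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bundle}]
It suffices to treat the simple reflections, and for the permutations there is
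nothing to prove. For $s_0$, take $\fd=p_1+\dots+p_c$. Since $\theta$ is
unnodal, the $e_{ij}$ form bases. Let $\xi_i=\sum_jx_{ij}e_{ij}$ with all
$x_{ij}\ne0$, and put $x_{0j}=1$. By Lemma \ref{hecke}, $F_\xi=F(x)$.

Now apply the same lemma with the rows $0$ and $1$ exchanged. It presents the
same bundle $F(x)$ as an extension of $L'=A_1(\fd)$ by
$A_0\oplus A_2\oplus\dots\oplus A_{a-1}$. The class $\xi'\in Y_{\theta'}$ of
this extension has coordinates $1/x_{1j}$ and $x_{ij}/x_{1j}$. Hence
$\xi\mapsto\xi'$ is the map (\ref{cre}), and $F_{\xi'}\cong F_\xi$.

It remains to identify the new configuration. The coordinate points of
$Y_{\theta'}$ are $P_1',\dots,P_c'$. For $k>c$ all coordinates of $\xi=P_k$ are
nonzero, and $F_\xi$ contains $L(-p_k)\cong L'(-p_k')$. By Lemma
\ref{oncurve}, $\xi'=P_k'$.
\end{proof}

\begin{remark}
The proof works without change for an irreducible nodal or cuspidal curve of
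arithmetic genus one, with the $p_j$ in the smooth locus. These are the
degenerate curves considered in \cite{tak1}.
\end{remark}

\section{Conservation law}

In this section we turn Theorem \ref{bundle} into first integrals. The bundle
$F_\xi$ has rank $a$, degree $-c(a-1)$ and class $\theta(\bv)$. Let $\hat C$ be
the moduli space of stable bundles $G$ of rank $a/g$ and degree $-c(a-1)/g$.
It is a curve isomorphic to $C$. By \cite{atiyah,tu}, a general bundle of class
$\theta(\bv)$ has the form
\begin{equation}\label{split}
F=G_1\oplus\dots\oplus G_g,\qquad G_l\in\hat C\ \text{distinct},
\end{equation}
and $G_1+\dots+G_g$ is a general member of a complete linear system
$\Pi\cong\PP^{g-1}$ on $\hat C$. The system $\Pi$ depends only on
$\theta(\bv)$, so it is the same for all $\theta w$.

For $G\in\hat C$, consider the connecting homomorphism of (\ref{ext}),
\begin{equation}\label{conn}
\Hom(G,L)\longrightarrow\bigoplus_{i=1}^{a-1}\Ext^1(G,A_i).
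\end{equation}
The slope of $G$ lies strictly between $-c$ and $0$. By Riemann--Roch the
source has dimension $c(a-1)/g$, and each summand of the target has dimension
$c/g$. The determinant $\Delta_G(\xi)$ of (\ref{conn}) is therefore a form of
multidegree $(c/g,\dots,c/g)$.

\begin{thm}\label{law}
{\rm(i)} For general $\xi$, the bundle $F_\xi$ has the form {\rm(\ref{split})}.
The map
$$\sigma:Y_\theta\dashrightarrow\Pi\cong\PP^{g-1},\qquad
\xi\mapsto G_1+\dots+G_g,$$
is dominant, and $\sigma\circ\vp_w=\sigma$ for all $w\in W$.

{\rm(ii)} The forms $\Delta_G$ span a $g$-dimensional subspace of
$H^0(X_\theta,\delta)$, and this subspace defines $\sigma$.

{\rm(iii)} A general fibre of $\sigma$ is irreducible of dimension $n+2-g$. It
is birational to $(\PP^{c/g-1})^{(a-1)g}\times(\CC^\times)^{(a-2)(g-1)}$.
\end{thm}

\begin{proof}
(i) Take any $\xi$ and apply $\Hom(A_i,-)$ to (\ref{ext}). The connecting map
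$H^0(M_i)\to\Ext^1(A_i,A_i)=\CC$ is $\xi_i$, so it is surjective. Since
$\Ext^1(A_i,L)=0$ and $\Ext^1(A_i,A_k)=0$ for $k\ne i$, we get
$\Ext^1(A_i,F_\xi)=0$. Hence the inclusions $A_i\to F_\xi$ extend to every
small deformation $F$ of $F_\xi$ with the same determinant. They still define
a subbundle, the quotient is still $L$, and the classes $\xi_i$ stay nonzero.
Bundles of fixed rank and determinant form an irreducible stack, so a general
bundle (\ref{split}) is of the form $F_\xi$. Being of the form (\ref{split}) is
an open condition, so $\sigma$ is defined and dominant. Its invariance is
Theorem \ref{bundle}.

(ii) The kernel of (\ref{conn}) is $\Hom(G,F_\xi)$. At $\xi=e(u)$ it contains
$\Hom(G,L(-u))$, which has dimension $c(a-1)/g-a/g=m$. So $\Delta_G$ has
multiplicity at least $m$ at every point of $C$, and it is a section of
$\delta$.

Now fix $\xi$ and let $G$ vary in a universal family. Then (\ref{conn}) is a
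map between two vector bundles on $\hat C$ which do not depend on $\xi$, and
it represents the Fourier--Mukai transform of $F_\xi$. This transform takes
$G_l$ to the structure sheaf of the point $G_l$, up to a shift \cite{bri}.
Hence the section $G\mapsto\Delta_G(\xi)$ has divisor $\sigma(\xi)$. Its $g$
coordinates span the same space of forms as the $\Delta_G$, and they are
independent by (i).

(iii) Let $F$ be a general bundle (\ref{split}). Let
$U_F\subset\bigoplus_i\Hom(A_i,F)$ be the open set of tuples
$(\iota_1,\dots,\iota_{a-1})$ which make $\bigoplus A_i$ a subbundle of $F$. No
$A_i$ is a direct summand of $F$, so each tuple gives a point of $Y_\theta$.
We obtain a map
$$\tau:U_F\to Y_\theta$$
whose image is $\{\xi\mid F_\xi\cong F\}$. Its fibres are the orbits of the
torus $\mathrm{Aut}(F)\times\prod\mathrm{Aut}(A_i)$. This torus scales the
$(a-1)g$ spaces $\Hom(A_i,G_l)\cong\CC^{c/g}$, and it acts through a quotient
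of dimension $a+g-2$. The assertion follows.
\end{proof}

\begin{ex}
Let $(a,c)=(2,4)$. Then $G$ is a line bundle of degree $-2$, the $\Delta_G$ are
the quadrics containing the quartic curve $C\subset\PP^3$, and the fibres in
(iii) are $\PP^1\times\PP^1$. For $b=4$ this is the conservation law of
\cite{tak1}.
\end{ex}

\begin{ex}
Let $a=c$, so that there are $a-1$ integrals on $(\PP^{a-1})^{a-1}$. Write
$G\otimes A_i^{-1}=\cO(y_i+t)$, where $t$ is a coordinate on $\hat C$. Compute
$\Hom(G,F(x))$ from the sequence $0\to V\to F(x)\to\cO_\fd\to0$. For suitable
bases of the fibres, the preserved hypersurfaces become
$$\det\big(x_{ij}\,\vartheta(p_j-y_i-t)\big)_{0\le i\le a-1,\ 1\le j\le a}=0,$$
where $\vartheta$ is the odd theta function of $C$.
\end{ex}

\section{Completeness of the conservation law}

Since the maps $\vp_w$ move the parameter, we use a wide notion of integral. A
rational function $f$ on $Y_\theta$ is called a {\it first integral} of a
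subgroup $W'\subset W$ if the functions $f\circ\vp_w^{-1}$, $w\in W'$, have
bounded multidegree. This includes the restriction to $Y_\theta$ of any
invariant function of $(\theta,\xi)$ which is rational in $\xi$ with
coefficients meromorphic in $\theta$. In the affine case we put
$q=\theta(\delta)\in\Pic^0(C)$.

\begin{thm}\label{complete}
Assume one of the following.

{\rm(i)} $W$ is of indefinite type and $W'=W$.

{\rm(ii)} $W$ is of affine type, $q$ has infinite order, and $W'$ contains a
nontrivial translation.

\noindent Then the first integrals of $W'$ are exactly the rational functions
of $\sigma$. They form a purely transcendental field of degree
$\gcd(a,c)-1$, and this number is also the Iitaka dimension of
$-K_{X_\theta}$.
\end{thm}

The proof is divided into three lemmas. Let $N$ be the normal bundle of $C$ in
$Y=Y_\theta$. It has rank $n$ and determinant $-K_Y|_C$.

\begin{lemma}\label{normal}
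There are a finite \'etale cover $h:C'\to C$ and a line bundle $M$ on $C'$
such that $h^*N\cong M^{\oplus n}$.
\end{lemma}

\begin{proof}
Let $Z\subset C\times C$ be the diagonal and $\pi$ the first projection. Put
$\cB=\bigoplus_i(M_i\boxtimes M_i^{-1})(Z)$. By the Euler sequence,
$T_Y|_C=R^1\pi_*\cB$. Its fibre at $u$ is
$\bigoplus_iM_i|_u\otimes H^0(M_i(-u))^*$. The 1-form identifies $\cB(Z)|_Z$
with $\cO_Z^{a-1}$. Let $\cW\subset\cB(Z)$ be the inverse image of the line
spanned by $(1,\dots,1)$, so that
$$0\to\cB\to\cW\to\cO_Z\to0 .$$
The connecting map $\cO_C\to T_Y|_C$ is given by the residue against a double
pole. Its $i$-th component at $u$ sends $s\in H^0(M_i(-u))$ to the derivative
of $s$ at $u$. So it is the differential of $e$, and $N\cong R^1\pi_*\cW$.

The restriction $\cW_u$ to $\{u\}\times C$ is an extension of $\cO_u$ by
$\cB_u=\bigoplus M_i^{-1}(u)$ with all components nonzero. It has rank $a-1$
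and degree $(a-1)(1-c)+1=-n$. We claim that it is stable. A destabilizing
subbundle of rank $k<a-1$ has degree at least $k(1-c)+1$. Its intersection
with the polystable bundle $\cB_u$ must then have degree $k(1-c)$ and colength
one. As the $M_i$ are distinct, this intersection is the sum of $k$ of the
summands. The other components of the extension class then vanish, which is a
contradiction.

Let $C^\natural$ be the moduli curve of stable bundles of this rank and degree,
and $\cU$ a universal bundle on $C^\natural\times C$. We have
$\det\cW_u=\cO(au)\otimes\bigotimes M_i^{-1}$, so the classifying map
$\nu:C\to C^\natural$ is nonconstant, hence \'etale. Up to a twist by a line
bundle, $N$ is the pull-back by $\nu$ of $R^1\pi_*\cU$. The kernel $\cU$
defines an equivalence of derived categories \cite{bri}, and $R^1\pi_*\cU$ is
the transform of $\cO_C$. It is therefore a simple bundle. Finally, a simple
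bundle on an elliptic curve becomes a sum of copies of one line bundle on a
finite \'etale cover \cite{mukai2}.
\end{proof}

\begin{lemma}\label{mult}
Under the assumptions of Theorem {\rm\ref{complete}}, every
$s\in H^0(X_\theta,k\delta)$, regarded as a form on $Y$, has multiplicity at
least $km$ along the whole curve $C$.
\end{lemma}

\begin{proof}
Suppose that $s\ne0$ has multiplicity $\mu<km$ along $C$, and put
$\epsilon=km-\mu$. Let $B$ be the restriction to $C$ of
$\cO_Y(kc/g,\dots,kc/g)$. The leading term of $s$ is a nonzero section of
$\mathrm{Sym}^\mu N^*\otimes B$. It vanishes to order at least $\epsilon$ at
each $p_j$, because $s$ has multiplicity at least $km$ at $P_j$. By Lemma
\ref{normal}, the line bundle
$$J=M^{-\mu}\otimes h^*\big(B(-\epsilon\textstyle\sum p_j)\big)$$
has a nonzero section. Since $M^n=h^*\det N$ and $B^n=(\det N)^{km}$, we have
$$J^n=h^*\big(\det N\otimes\cO(-n\textstyle\sum p_j)\big)^{\epsilon}.$$
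The bundle in parentheses has degree $c^2(a-1)-nr=ac-bn$. In case (i) this is
negative. In case (ii) it is zero, and the bundle is $q^g$, which has infinite
order. In both cases $J$ has no nonzero section, a contradiction.
\end{proof}

\begin{lemma}\label{const}
Let $s_1,s_2\ne0$ be forms of multidegree $(kc/g,\dots,kc/g)$ with multiplicity
at least $km$ along $C$. Then $f=s_1/s_2$ is a rational function of $\sigma$.
\end{lemma}

\begin{proof}
Let $Y^\circ$ be the set of $\xi$ such that $F_\xi$ has the form
(\ref{split}), $s_2(\xi)\ne0$, and each hyperplane $\ker\xi_i\subset H^0(M_i)$
contains a section with reduced divisor. It is open and dense. By Theorem
\ref{law} (iii), it suffices to show that the differential of $f\circ\tau$
vanishes at every $(\iota_1,\dots,\iota_{a-1})\in U_F$ whose image $\xi$ lies
in $Y^\circ$. By symmetry it is enough to vary $\iota_1$ in a general
direction $\psi\in\Hom(A_1,F)$.

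The image of $\Hom(A_1,F)$ in $\Hom(A_1,L)$ is $\ker\xi_1$. So the composite
of $\psi$ with $F\to L$ has a reduced divisor $\fd$, and it identifies $A_1$
with $A_0=L(-\fd)$. The map $(\psi,\iota_1,\dots,\iota_{a-1}):V\to F$ is
injective with cokernel $L|_\fd$. Hence $F=F(x)$ for a matrix with $x_{0j}=1$,
where we use the same bases for $A_0$ and $A_1$. Replacing $\iota_1$ by
$\iota_1+t\psi$ changes $x_{0j}$ into $1-tx_{1j}$ and keeps the other rows. By
Lemma \ref{hecke}, the image of the new tuple under $\tau$ is
$$\xi_i(t)=\sum_{j=1}^c\frac{x_{ij}}{1-tx_{1j}}\,e_{ij},
\qquad\text{where }\ \sum_je_{1j}=0 .$$
We claim that for $s=s_1,s_2$
\begin{equation}\label{key}
s(\xi(t))=s(\xi(0))\prod_{j=1}^c(1-tx_{1j})^{-ka/g}.
\end{equation}
This shows that $f(\xi(t))$ is constant, as required.

To prove (\ref{key}), fix $\fd$ and the $e_{ij}$. By continuity we may assume
that all $x_{ij}$ are nonzero and that the $x_{1j}$ are distinct. As
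$t\to\infty$ we have $\xi_i(t)=O(t^{-1})$, and the relation among the $e_{1j}$
gives $\xi_1(t)=O(t^{-2})$. Hence $s(\xi(t))=O(t^{-kac/g})$. At $t=1/x_{1j}$
the vectors $(1-tx_{1j})\xi_i(t)$ are regular and represent a point of $C$. So
$s(\xi(t))$ has there a pole of order at most $(a-1)kc/g-km=ka/g$. It follows
that $s(\xi(t))\prod_j(1-tx_{1j})^{ka/g}$ is a bounded polynomial in $t$, which
proves (\ref{key}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{complete}]
Functions of $\sigma$ are first integrals by Theorem \ref{law}. Conversely, let
$f$ be a nonconstant first integral. Let $D=\sum d_iH_i-\sum m_jE_j$ be the
class of the pencil without fixed components which $f$ defines on $X_\theta$.
The pseudo-isomorphisms $\vp_w$ take this pencil to the pencils of the
functions $f\circ\vp_w^{-1}$. Each of these satisfies $0\le m_j\le\sum d_i$.
Hence the orbit $W'D$ is finite. We show that $D\perp Q$.

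In case (i), the classes with finite orbit form a $W$-stable subspace of
$\Pic(X)\otimes\mathbb Q$. If $(D,\al)\ne0$ for a simple root $\al$, this
subspace contains $\al$. All real roots are conjugate, so they would be finite
in number, which is false.

In case (ii), formula (\ref{trans}) applied to the powers of a translation in
$W'$ gives $(D,\delta)=0$. Then $T_\beta D=D-(D,\beta)\delta$ for all
$\beta\in Q$. Each of these classes is effective on some $X_{\theta w}$, so its
coefficient of $H_1$ is nonnegative. This forces $(D,\beta)=0$ for all $\beta$.

Thus $D=k\delta$, and $f$ is a ratio of two sections of $k\delta$. By Lemmas
\ref{mult} and \ref{const}, every such ratio is a function of $\sigma$.
Together with Theorem \ref{law} (ii), this also gives the Iitaka dimension.
\end{proof}

In the affine case the elliptic curve is no restriction. Its existence is
classical for $\PP^2$ and $\PP^3$; for $\PP^5$ see \cite{dol}.

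\begin{cor}
If $W$ is affine, a very general configuration of $r$ points in $Y$ comes from
an unnodal parameter with $q$ of infinite order. For such a configuration,
every nontrivial translation has exactly $\gcd(a,c)-1$ independent first
integrals.
\end{cor}

\begin{proof}
Take one such parameter. By Lemma \ref{normal}, $h^*\big(N(-\sum p_j)\big)$ is
a sum of line bundles whose $n$-th power is $h^*q^g$. Hence
$H^1(N(-\sum p_j))=0$, and $C$ can be deformed so as to pass through any $r$
nearby points. So the parameters, with $C$ varying, dominate the configuration
space. Modulo translations of $C$ and twists they depend on $a+b+c-1$ moduli.
The configuration space has dimension $(a-1)(b-1)(c-1)$, which is the same
number when $bn=ac$. The excluded parameters form a countable union of
hypersurfaces, so their images miss a very general configuration.
\end{proof}

\section{Autonomous dynamical systems}

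In this section $W$ is affine and $\theta$ is any unnodal parameter with $q$
trivial. Put $d=g/m\in\{1,2,3\}$, so that $n=dm^2$.

\begin{thm}\label{auto}
There are a del Pezzo surface $S$ of degree $d$, vector bundles
$\cE,\cA_1,\dots,\cA_{a-1}$ on $S$ and an identification
$Y_\theta=\prod_i\PP\Hom(\cE,\cA_i)$ with the following properties.

{\rm(i)} Let $\cM_\xi$ be the cokernel of $\xi:\cE\to\bigoplus\cA_i$. Then
$\xi\mapsto\cM_\xi$ is a birational map from $Y_\theta$ to the variety $\cJ$ of
line bundles of a fixed degree on smooth curves $\Gamma\in|-mK_S|$.

{\rm(ii)} The translations of $W$ fix the configuration up to projective
equivalence, so they act birationally on $Y_\theta$. On $\cJ$ they become the
maps
$$\cM\mapsto\cM\otimes\cO_S(\al),\qquad\al\in K_S^\perp\subset\Pic(S).$$

In particular the curve $\Gamma=\{\det\xi=0\}$ is conserved. It gives
$(n+g)/2$ independent first integrals. A general level set is birational to
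the Jacobian of $\Gamma$, which has dimension $\gamma=(n-g+2)/2$, and the
motion on it is a translation.
\end{thm}

We use the following facts on exceptional collections on a del Pezzo surface of
degree $d\le3$. A {\it marking} is a presentation of $S$ as a blow-up of
$\PP^2$ at ordered points. A {\it block} is a collection of mutually
orthogonal exceptional sheaves.

\medskip\noindent
Fact 1 (\cite{ko}; \cite{kn}, \S\S1.3, 1.7). An exceptional object whose class
has positive rank is an even shift of a vector bundle, and this bundle is
determined by its class in $K_0(S)$. For an exceptional pair of bundles
$(U,V)$ with $\chi(U,V)\ge0$, we have $\Ext^i(U,V)=0$ for $i>0$.

\medskip\noindent
Fact 2 (\cite{ko}). Any two full exceptional collections are related by
mutations and shifts. The effect of a mutation on classes depends only on the
Euler form. Hence a basis of $K_0$ which is realized by a full exceptional
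collection on one marked surface is realized on every marked surface of the
same degree.

\medskip\noindent
Fact 3 (\cite{kn}, \S\S3, 4). Let $k_1+k_2+k_3=12-d$ with $k_i>0$, and let
$\rho_1,\rho_2,\rho_3$ be positive integers such that
\begin{equation}\label{markov}
k_1\rho_1^2+k_2\rho_2^2+k_3\rho_3^2=\sqrt{d\,k_1k_2k_3}\;\rho_1\rho_2\rho_3 .
\end{equation}
Then there is a full exceptional collection of three blocks, the $i$-th
consisting of $k_i$ bundles of rank $\rho_i$. (Any order of the blocks is
reached by dualizing and by shifting along the helix.) Bundles in one block
have the same degree $-K_S\cdot c_1$.

\medskip
We apply Fact 3 with
$$(k_1,k_2,k_3)=(1,r,a-1),\qquad
(\rho_1,\rho_2,\rho_3)=\Big(\frac{(a-1)c}g,\ \frac ag,\ \frac cg\Big).$$
In the affine case $rn=(a-1)c^2$, and both sides of (\ref{markov}) equal
$r\rho_1\rho_2$. We write the resulting collection as
$(\cE;\ \cP_1,\dots,\cP_r;\ \cA_1,\dots,\cA_{a-1})$.

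\begin{lemma}\label{lattice}
The assignment $\bl=-[\cE]$, $\bp_j=-[\cP_j]$, $\ba_i=[\cA_i]$ is an isometry
of $(\Lambda,\chi)$ onto $K_0(S)$ with its Euler form. It identifies
$Q/\ZZ\delta$ with $K_S^\perp$. The group $W$ is generated by the changes of
marking and the twists by $\cO_S(\al)$, $\al\in K_S^\perp$, and these twists
are the translations.
\end{lemma}

\begin{proof}
Let $\chi_{12},\chi_{23},\chi_{13}$ be the Euler characteristics between
members of the blocks. They are values of the skew part of the Euler form,
which is the determinant of rank and degree. Hence
$\rho_2\chi_{13}=\rho_3\chi_{12}+\rho_1\chi_{23}$.

The class of a point pairs with any bundle, on either side, to give its rank.
Pairing with $\cE$ and with the $\cA_i$ shows that this class has the form
$\rho_1[\cE]+\sum\epsilon_j[\cP_j]+\rho_3\sum[\cA_i]$. Pairing with $\cP_j$ on
both sides, and using $(a-1)\rho_3=\rho_1$, we get
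$$\rho_2=\epsilon_j+\rho_1\chi_{12}=\epsilon_j+\rho_1\chi_{23}.$$
Since a point has rank zero, the left side of (\ref{markov}) equals
$r\rho_1\rho_2\chi_{12}$. Therefore $\chi_{12}=\chi_{23}=1$ and $\chi_{13}=c$,
which agrees with (\ref{euler}).

As the kernel of the skew part, $Q$ consists of the classes of rank zero with
$c_1\in K_S^\perp$. Its radical is generated by the class of a point, which is
thus $\pm\delta$. The real roots are the classes in $Q$ whose $c_1$ is a root
of $K_S^\perp$. The reflections in those with $\mathrm{ch}_2=0$ generate the
finite Weyl group of $S$, which is the group of changes of marking. The other
reflections are conjugate to these by twists by elements of $K_S^\perp$. Since
$K_S^\perp$ is the root lattice $E_{9-d}$, the last assertion follows.
\end{proof}

By Facts 1 and 2 and this lemma, for every $w\in W$ there is a unique
three-block collection of bundles $(\cE^w;\cP_j^w;\cA_i^w)$ with classes
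$(-w\bl;-w\bp_j;w\ba_i)$. Nonzero morphisms between its members occur only in
degree zero.

We now choose the surface. Since $q$ is trivial, the period map induces a
homomorphism $K_S^\perp\to\Pic^0(C)$. We can embed $C$ as a plane cubic and
choose $9-d$ points on it so that this homomorphism is the restriction of line
bundles from the blow-up. No root is in its kernel. So the points are distinct
and there is no $(-2)$-curve, and the blow-up is a del Pezzo surface $S$ with
$C\in|-K_S|$. By Fact 2 all the collections above exist on this $S$.

\begin{lemma}\label{functor}
There is an exact functor $R:D^b(S)\to D^b(C)$ which, for every $w$, takes
$\cE^w[1],\cP_j^w[1],\cA_i^w$ to the sheaves $L,\cO_{p_j},A_i$ of the parameter
$\theta w$. It identifies $\prod\PP\Hom(\cE^w,\cA_i^w)$ with $Y_{\theta w}$ and
takes the cone of $\xi$ to $F_\xi$. The point $P_j$ is given by the composites
$\cE^w\to\cP_j^w\to\cA_i^w$.
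\end{lemma}

\begin{proof}
For bundles $U,V$ on $S$, Serre duality gives a triangle
$$\RHom(V,U)^*[-2]\to\RHom(U,V)\to\RHom(U|_C,V|_C).$$
So an exceptional bundle restricts to a simple, hence stable, bundle on $C$.
Moreover restriction preserves $\RHom(U,V)$ for an exceptional pair $(U,V)$.

The bundles $\cP_j|_C$ have a common rank and degree. The spherical twists by
$\cO_C$ and by a point generate $SL_2(\ZZ)$ on rank and degree, and they act
trivially on $\Pic^0(C)\subset K_0(C)$. So there is an autoequivalence $\Phi$
of $D^b(C)$, trivial on $\Pic^0(C)$, which takes the objects $\cP_j|_C[1]$ to
structure sheaves of points. Let $R$ be restriction followed by $\Phi$.

The objects $R\cE[1]$ and $R\cA_i$ are shifts of simple sheaves. The equalities
$\RHom(\cE,\cP_j)=\RHom(\cP_j,\cA_i)=\CC$ show that they are line bundles.
Composing $\Phi$ with a translation of $C$ and a twist, we may assume that
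$R\cP_1[1]=\cO_{p_1}$ and $R\cE[1]=L$. Then $R$ agrees with $\theta$ on $\bl$,
$\bp_1$ and $Q$, and these generate $\Lambda$.

The members of the $w$-th collection restrict to stable bundles with the same
ranks and degrees as for $w=1$. So their images are again line bundles and
points, with the classes prescribed by $\theta w$. The assertions on
$Y_{\theta w}$ and on cones follow. Finally, a composite
$L\to\cO_{p_j}\to A_i[1]$ of nonzero maps is the $i$-th component of $e(p_j)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{auto}]
(i) Let $\xi$ be very general. By Theorem \ref{law} and Lemma \ref{functor},
the cone of $\xi|_C$ is $\bigoplus_l\Phi^{-1}G_l$. It has rank
$(a-1)\rho_3-\rho_1=0$, and its summands are distinct simple objects of the
same rank and degree. Hence $\xi|_C$ is injective with cokernel
$\cO_{z_1}\oplus\dots\oplus\cO_{z_g}$, where the $z_l$ are distinct. Since
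$\sigma$ is dominant, $\sum z_l$ is very general in its linear system.

It follows that $\xi$ is injective, and that $\cM_\xi$ is a pure sheaf on the
curve $\Gamma=\{\det\xi=0\}$, with $\Gamma\cap C=\sum z_l$. The class of
$\cM_\xi$ is $\bv$, which is $W$-invariant. So $\Gamma$ is a multiple of $K_S$,
and $\Gamma^2=-\chi(\bv,\bv)=n$ gives $\Gamma\in|-mK_S|$.

Since $C$ is ample and $\Gamma\cap C$ is reduced, $\Gamma$ is reduced. A proper
component of $\Gamma$ would cut out a proper nonzero subdivisor of $\sum z_l$
whose class lies in the countable image of $\Pic(S)$. This is impossible for a
very general divisor. Hence $\Gamma$ is integral and $\cM_\xi$ is torsion-free
of rank one on it. By openness the same holds for general $\xi$.

We have $\Hom(\cA_i,\cM_\xi)=\CC$, because $\RHom(\cA_i,\cE)=0$. Thus $\cM_\xi$
determines the map $\bigoplus\cA_i\to\cM_\xi$ up to scalars. Its kernel is the
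simple bundle $\cE$, so $\cM_\xi$ determines the point $\xi$. We obtain an
injective morphism from a dense open subset of $Y_\theta$ to the relative
compactified Jacobian of the integral curves in $|-mK_S|$. Its fibres have
dimension $p_a(\Gamma)=\gamma$ by \cite{aik}, and its base has dimension
$dm(m+1)/2=(n+g)/2$. The sum is $n+1=\dim Y$. The part lying over singular
curves has smaller dimension, so the morphism is birational onto $\cJ$.

(ii) Part (i) applies to each $\theta w$ and gives birational maps
$\xi\mapsto\cM^w_\xi$ from $Y_{\theta w}$ to the same variety $\cJ$. We claim
that
\begin{equation}\label{equiv}
\cM^w_{\vp_w(\xi)}\cong\cM_\xi .
\end{equation}
Since $\theta$ may be replaced by any $\theta w$, it suffices to treat the
simple reflections, and only $s_0$ needs an argument. Mark the collection for
$s_0$ by primes. By Fact 1, $\cA_i'=\cA_i$ for $i\ge2$ and $\cP_j'=\cP_j$ for
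$j\le c$. Write a general element of $\cJ$ as $\cM=\cM_\xi=\cM'_{\xi'}$, and
put $F=R\cM$. The extensions $\xi$ and $\xi'$ both have middle term $F$. Their
inclusions are obtained by applying $R$ to generators of $\Hom(\cA_i,\cM)$ and
$\Hom(\cA_i',\cM)$, so they agree for $i\ge2$.

For $j\le c$ the composite
$$\cA_1'\to\cM\to\cE[1]\to\cP_j[1]$$
is zero, because $\cP_j=\cP_j'$ precedes $\cA_1'$ in an exceptional collection.
Applying $R$, we see that $A_1'\to F\to L$ vanishes on $\fd=p_1+\dots+p_c$. Now
$A_1'=L(-\fd)=A_0$, and $\Hom(A_0,A_i)=0$ for $i\ge1$. So $A_1'\to F$ is, up to
a scalar, the unique lift of $L(-\fd)\subset L$. This is the inclusion
$A_0\subset F(x)$ used in the proof of Theorem \ref{bundle}. Hence
$\xi'=\vp_{s_0}(\xi)$, and (\ref{equiv}) is proved.

Finally let $w$ be a translation, that is, the twist by some $\cO_S(\al)$. Its
collection is the original one tensored with $\cO_S(\al)$. The equalities
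$\Hom(\cE(\al),\cA_i(\al))=\Hom(\cE,\cA_i)$ identify $Y_{\theta w}$ with
$Y_\theta$, and they match the points $P_j$ by Lemma \ref{functor}. Under this
identification (\ref{equiv}) reads
$\cM_{\vp_w(\xi)}\cong\cM_\xi\otimes\cO_S(-\al)$.
\end{proof}

\begin{ex}
For 9 points in $\PP^5$, the surface $S$ has degree 1 and $\xi$ is a map
between two bundles of rank 3. Its determinant is given by four cubic forms.
They define a map $\PP^5\dashrightarrow|-2K_S|=\PP^3$ whose general fibre is
birational to the Jacobian of a curve of genus 2. In the same way,
$(\PP^3)^3$ and $(\PP^5)^2$ are birationally fibred over $\PP^6$ by Jacobians
of curves of genus 3 and 4.
\end{ex}

\begin{remark}
The integrals of Theorem \ref{law} record the divisor $\Gamma\cap C$. The curve
$C$ defines a Poisson structure on $\cJ$ \cite{bot}, for which these integrals
are Casimir functions, the Jacobians are Lagrangian in the symplectic leaves,
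and the twists are Poisson maps (see \cite{rains}). So the maps of Theorem
\ref{auto} are also integrable in the sense of Liouville.
\end{remark}

\section{Conclusions and discussions}

We have shown that a Cremona transformation centred on an elliptic curve only
changes the way in which a fixed vector bundle is written as an extension. The
consequences are as follows.

\medskip\noindent
$\cdot$ The Weyl group of $T_{a,b,c}$ has $\gcd(a,c)-1$ independent
determinantal first integrals, and its action reduces to rational varieties of
dimension $(a-1)(c-1)-\gcd(a,c)+1$.

\medskip\noindent
$\cdot$ There are no other integrals for a group of indefinite type, nor for a
nontrivial translation in the affine case when $q$ has infinite order.

\medskip\noindent
$\cdot$ When $q$ is trivial, every system of affine type is linearized on the
Jacobians of the curves in $|-mK_S|$ on a del Pezzo surface.

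\medskip
Two cases are not settled here. The first is that of $q$ of finite order
greater than one. Halphen pencils in $\PP^2$ suggest that there is again a
fibration by abelian varieties, but the construction of section 6 needs $q$ to
be trivial. The second is that of a singular curve $C$, for which we have
proved only Theorem \ref{bundle}, and only when $C$ is irreducible.

\end{document}
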